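\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lt}{\Lambda_{\mathrm{tot}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ent}{Ent}

\title[From decay of correlations to the LSI]{From decay of correlations to the logarithmic Sobolev inequality by a triangular map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 82B20, 60E15.}
\keywords{unbounded spins, logarithmic Sobolev inequality, decay of correlations, Knothe--Rosenblatt map}

\begin{document}

\begin{abstract}
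Menz, extending a theorem of Otto and Reznikoff, proved that a lattice system of unbounded spins satisfies a logarithmic Sobolev inequality (LSI) uniformly in the volume if interactions and correlations decay like $|i-j|^{-d-\alpha}$. We give a short proof whose only external input is the Gaussian LSI. The spins are sampled one after another from their conditional laws. For a suitable order of the sites, the resulting Knothe--Rosenblatt map from the standard Gaussian measure to the Gibbs measure is Lipschitz, uniformly in the volume. This conclusion is stronger than the LSI, and it only requires summable interactions and correlations.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article is about real-valued spins $x_i$, $i\in\Z^d$, with formal Hamiltonian
\begin{equation}\label{e_H}
  H(x)=\sum_{i}\psi_i(x_i)+\frac12\sum_{i,j}M_{ij}x_ix_j .
\end{equation}
Two assumptions, with constants $B\ge0$ and $\delta>0$, are in force throughout.
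\begin{itemize}
\item Each potential $\psi_i$ is smooth and can be written as $\psi_i^c+\psi_i^b$ with
\begin{equation}\label{e_psi}
  (\psi_i^c)''\ge0\qquad\text{and}\qquad|\psi_i^b|+|(\psi_i^b)'|\le B .
\end{equation}
\item The interaction is symmetric and strictly diagonally dominant:
\begin{equation}\label{e_dom}
  M_{ij}=M_{ji}\qquad\text{and}\qquad M_{ii}\ge\delta+\sum_{j\ne i}|M_{ij}| .
\end{equation}
\end{itemize}
We write $x^S=(x_i)_{i\in S}$, and $|\cdot|$ is the Euclidean norm.

\begin{definition}[Finite-volume Gibbs measure]
Let $\Lambda\subset\Z^d$ be finite. Fix boundary values $x^{\Z^d\setminus\Lambda}$ that are tempered, meaning that $\sum_{j\notin\Lambda}|M_{ij}||x_j|<\infty$ for all $i\in\Lambda$. Then $\mu_\Lambda$ is the probability measure on $\R^\Lambda$ with density proportional to $e^{-H}$, where only the terms of~\eqref{e_H} that involve $x^\Lambda$ are kept.
\end{definition}

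\begin{definition}[LSI]
A probability measure $\mu$ on $\R^N$ satisfies the LSI with constant $\varrho>0$ if every smooth integrable $f\ge0$ obeys
\begin{equation}\label{e_LSI}
  \Ent_\mu(f):=\int f\log\frac{f}{\int f\,d\mu}\,d\mu\le\frac1{2\varrho}\int\frac{|\nabla f|^2}{f}\,d\mu .
\end{equation}
\end{definition}

For interactions of finite range, it is classical that decay of correlations gives an LSI whose constant does not depend on the volume \cite{SZ92,Zeg96,BH99,Yos01}. Otto and Reznikoff \cite[Theorem~3]{OR07} treated infinite range, for perturbed quartic potentials and exponential decay. Menz then reached the following statement, which is the main theorem of \cite{Men14a}.

\begin{theorem}[{\cite[Theorem~1.7]{Men14a}}]\label{t_menz}
Assume \eqref{e_psi} and \eqref{e_dom}, and let $\Lt\subset\Z^d$ be finite. Suppose that there are $C,\alpha>0$ such that
\[
  |M_{ij}|\le\frac{C}{|i-j|^{d+\alpha}}
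  \qquad\text{and}\qquad
  |\cov_{\mu_\Lambda}(x_i,x_j)|\le\frac{C}{|i-j|^{d+\alpha}}
\]
for all $\Lambda\subset\Lt$, all boundary values and all distinct $i,j\in\Lambda$. Then $\mu_{\Lt}$ satisfies the LSI with a constant $\varrho>0$ that depends only on $B$, $\delta$, $C$, $\alpha$ and $d$.
\end{theorem}

The proof in \cite{Men14a} has three stages. First, an LSI for one-site marginals is derived from the Brascamp--Lieb inequality, a covariance estimate \cite{Men14b}, an exponential moment estimate \cite{MN14}, the Bakry--\'Emery criterion and the Holley--Stroock principle. Second, the Otto--Reznikoff criterion extends it to a sparse sublattice. Third, the two-scale criterion is applied recursively, as in \cite{OR07}.

We know of no other proof in this generality. Henderson and Menz \cite{HM16} quote Theorem~\ref{t_menz} for one direction of their equivalence between mixing and the LSI. The short argument of Bauerschmidt and Bodineau \cite{BB19} assumes a spectral smallness condition on the interaction. Criteria based on the Polchinski flow \cite{BBD24} require covariance bounds in all external fields, which are not among the hypotheses here.

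We obtain Theorem~\ref{t_menz} from the next result, whose proof needs none of these tools. Fix a finite set $\Lt$ and tempered values outside it. For $i,j\in\Lt$ put
\[
  \Gamma_{ij}=\sup|\cov_{\mu_\Lambda}(x_i,x_j)|,
\]
the supremum being over all $\Lambda$ with $\{i,j\}\subset\Lambda\subset\Lt$ and all $x^{\Lt\setminus\Lambda}$.

\begin{theorem}[Lipschitz transport]\label{t_main}
Assume \eqref{e_psi} and \eqref{e_dom}. Suppose that there are $J,G>0$ such that for all $i\in\Lt$
\begin{equation}\label{e_sum}
  \sum_{j\in\Lt\setminus\{i\}}|M_{ij}|\le J
  \qquad\text{and}\qquad
  \sum_{j\in\Lt\setminus\{i\}}\Gamma_{ij}\le G .
\end{equation}
Then $\mu_{\Lt}$ is the image of the standard Gaussian measure on $\R^{\Lt}$ under a $K$-Lipschitz map of class $C^1$, where $K$ depends only on $B$, $\delta$, $J$ and $G$. In particular, $\mu_{\Lt}$ satisfies the LSI with constant $K^{-2}$.
\end{theorem}

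Theorem~\ref{t_menz} follows by taking $J=G=C\sum_{k\in\Z^d\setminus\{0\}}|k|^{-d-\alpha}$.

The map in Theorem~\ref{t_main} is the triangular map of Knothe \cite{Kno57} and Rosenblatt \cite{Ros52}. It generates the $k$-th spin from the $k$-th Gaussian variable and the spins generated before. Its Lipschitz bound has three elementary ingredients.

The first is a maximum principle for two independent copies of the system, proved by one integration by parts. It bounds the variances, and it shows that all one-site marginals have potentials that are strictly convex at large distances. It takes the place of \cite[Lemmas~3.1 and~3.4]{Men14a}, the main technical part of that article. The second is a one-dimensional estimate for quantile maps. It turns the Lipschitz bound into a triangular system of linear inequalities. The third is an order of the sites for which this system has a dimension-free bound. The last two ingredients replace all the LSI criteria listed above.

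Several ideas are borrowed. Otto and Reznikoff \cite{OR07} introduced the plan of studying one-site marginals, expressing their interaction through covariances as in~\eqref{e_second} below, and dividing the sites into classes that interact weakly within themselves. We find such classes by the coloring argument of Lov\'asz \cite{Lov66}. Two independent copies are also the starting point of the variance bound in \cite{Men14a}. Coupling dependent variables one at a time is a standard route to concentration and transport inequalities \cite{Mar96,DGW04}. The transfer of Gaussian inequalities by Lipschitz maps is well known \cite{Caf00,CE02}. Shenfeld \cite{She22} applied it to lattice fields, with a different map and under the multiscale Bakry--\'Emery condition. Finally, estimates like the first one in~\eqref{e_Q} are known even in higher dimensions \cite{FMS24,BP24}. We include a direct proof on the line.

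\begin{remark}
The proof gives $K=L(1+2D)^{2D}$, where
\begin{equation}\label{e_const}
\begin{aligned}
  R&=2B/\delta+\sqrt{2/\delta}, &\qquad b&=2B+JR,\\
  L&=\sqrt{2/\delta}\;e^{b^2/\delta}, & D&=\bigl\lceil L^2\bigl(J+J^2(G+R^2)\bigr)\bigr\rceil .
\end{aligned}
\end{equation}
These constants are not optimized. The argument uses neither the geometry of $\Z^d$ nor the bound on $|\psi_i^b|$ in~\eqref{e_psi}.
\end{remark}

The rest of the article is arranged as follows.
\begin{itemize}
\item Section~\ref{s_proof} states three lemmas, deduces Theorem~\ref{t_main} from them, and then proves them.
\item Appendix~\ref{s_gauss} recalls the Gaussian LSI and how it passes to Lipschitz images.
\end{itemize}

\section{The triangular map: proof of Theorem~\ref{t_main}}\label{s_proof}

The spins outside $\Lt$ contribute linear terms to the Hamiltonian, which we absorb into the convex functions $\psi_i^c$. From now on all sites lie in $\Lt$, the function $H$ is given by~\eqref{e_H} on $\R^{\Lt}$, and $\mu=\mu_{\Lt}$. The measures $\mu_\Lambda$ are the conditional laws of $\mu$. By~\eqref{e_dom} we have $x\cdot Mx\ge\delta|x|^2$, and each $\psi_i$ is bounded below by a multiple of $-(1+|x_i|)$. Hence $e^{-H}$ has Gaussian tails. The constants $R,b,L,D$ are those of~\eqref{e_const}.

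The marginal of $\mu$ on a set $S\subset\Lt$ has the Hamiltonian
\[
  \bar H_S(x^S)=-\log\int e^{-H(x)}\,dx^{\Lt\setminus S}.
\]
This function is smooth, because $x^S$ is coupled linearly to the variables of integration. The first lemma collects what we need to know about it.

\begin{lemma}[Marginals]\label{l_marg}
Under the assumptions of Theorem~\ref{t_main}, the following hold.
\begin{enumerate}
\item[(a)] Let $i\in S\subset\Lt$, and let $V$ be $\bar H_S$ as a function of $x_i$, the other spins being fixed. Then
\begin{equation}\label{e_conv}
  V'(s)-V'(t)\ge\delta(s-t)-b\qquad\text{for all }s\ge t .
\end{equation}
\item[(b)] There is a symmetric matrix $\kappa$ with nonnegative entries, zero diagonal and row sums at most $J+J^2(G+R^2)$ such that $|\partial_i\partial_j\bar H_S|\le\kappa_{ij}$ for all $S\subset\Lt$ and all distinct $i,j\in S$.
\end{enumerate}
\end{lemma}

The second lemma concerns the sampling of a single spin. Let $\varphi$ and $\Phi$ be the density and the distribution function of the standard Gaussian law on $\R$.

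\begin{lemma}[Quantile maps]\label{l_quant}
Let $n\ge0$ and let $V(\theta,s)$ be smooth on $\R^n\times\R$. Suppose that each $V(\theta,\cdot)$ satisfies~\eqref{e_conv} and that $|\partial_{\theta_j}\partial_sV|\le\kappa_j$ for $1\le j\le n$. Let $F(\theta,\cdot)$ be the distribution function of the probability density proportional to $e^{-V(\theta,\cdot)}$, and define $Q$ by
\begin{equation}\label{e_defQ}
  F(\theta,Q(\theta,z))=\Phi(z).
\end{equation}
Then $Q$ is of class $C^1$, and
\begin{equation}\label{e_Q}
  0<\partial_zQ\le L,\qquad|\partial_{\theta_j}Q|\le L^2\kappa_j .
\end{equation}
\end{lemma}

The third lemma provides the order in which the spins are sampled.

\begin{lemma}[Ordering]\label{l_order}
Let $A$ be a symmetric matrix indexed by a set of $N$ sites, with nonnegative entries, zero diagonal and row sums at most $D$, a positive integer. Then the sites can be numbered $1,\dots,N$ so that, for all $u,v\in[0,\infty)^N$, the inequalities
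\begin{equation}\label{e_tri}
  u_k\le v_k+\sum_{j<k}A_{kj}u_j,\qquad 1\le k\le N,
\end{equation}
imply $|u|\le(1+2D)^{2D}|v|$.
\end{lemma}

The order matters: for a chain with $A_{k,k-1}=2$, numbered from one end to the other, \eqref{e_tri} allows $u_N=2^{N-1}v_1$.

\begin{proof}[Proof of Theorem~\ref{t_main}]
Number the sites of $\Lt$ by applying Lemma~\ref{l_order} to $A=L^2\kappa$. Under $\mu$, the law of $x_k$ given $x_1,\dots,x_{k-1}$ has density proportional to $\exp(-\bar H_{\{1,\dots,k\}})$. By Lemma~\ref{l_marg}, we may apply Lemma~\ref{l_quant} to $\bar H_{\{1,\dots,k\}}$ with $\theta=(x_1,\dots,x_{k-1})$ and $s=x_k$. Call the resulting map $Q_k$, and define the $C^1$ map $T:\R^N\to\R^N$ recursively by
\[
  T_k(z)=Q_k\bigl(T_1(z),\dots,T_{k-1}(z),z_k\bigr).
\]
If $z$ is a standard Gaussian vector, then $z_k$ is independent of $T_1(z),\dots,T_{k-1}(z)$. So $T_k(z)$ has the correct conditional law for each $k$, and $T(z)$ has law $\mu$.

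For $z,z'\in\R^N$, the bounds~\eqref{e_Q} give
\[
  |T_k(z)-T_k(z')|\le L|z_k-z_k'|+\sum_{j<k}L^2\kappa_{kj}\,|T_j(z)-T_j(z')| .
\]
This is~\eqref{e_tri}, so $T$ is Lipschitz with constant $K=L(1+2D)^{2D}$. The LSI follows by the chain rule, see~\eqref{e_transfer}.
\end{proof}

\subsection{Proof of Lemma~\ref{l_marg}}

Both parts rest on the following maximum principle. We regard a sample of $\mu_\Lambda$ as a random element of $\R^{\Lt}$ that equals its boundary values on $\Lt\setminus\Lambda$.

\begin{lemma}[Maximum principle]\label{l_max}
Let $\Lambda\subset\Lt$ and $r\ge0$. Let $X$ and $Y$ be independent samples of $\mu_\Lambda$ for two sets of boundary values that differ by at most $r$ at each site of $\Lt\setminus\Lambda$. Then
\[
  \bigl(\E(X_l-Y_l)^2\bigr)^{1/2}\le\max(r,R)\qquad\text{for all }l\in\Lt .
\]
\end{lemma}

\begin{proof}
Let $a$ be the maximum over $l$ of the left-hand side, attained at the site $j$. If $j\notin\Lambda$, then $a\le r$. If $j\in\Lambda$, integration by parts in $x_j$ gives\footnote{No growth condition on $\psi_j'$ is needed. Boundary terms vanish because of the Gaussian tails. Since $s(\psi_j^c)'(s)\ge s(\psi_j^c)'(0)$, the negative part of $x_j\partial_jH$ is $O(1+|x|^2)$, which justifies Fubini's theorem in the first identity. That identity shows that $X_j\psi_j'(X_j)$ is integrable, and hence so is $\partial_jH(X)$.}
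\[
  \E[X_j\,\partial_jH(X)]=1\qquad\text{and}\qquad\E[\partial_jH(X)]=0,
\]
and likewise for $Y$. By independence,
\[
  2=\E\bigl[(X_j-Y_j)\bigl(\partial_jH(X)-\partial_jH(Y)\bigr)\bigr].
\]
Now $\partial_jH(x)=\psi_j'(x_j)+\sum_lM_{jl}x_l$, and~\eqref{e_psi} implies
\[
  (s-t)\bigl(\psi_j'(s)-\psi_j'(t)\bigr)\ge-2B|s-t| .
\]
The Cauchy--Schwarz inequality, the choice of $j$ and~\eqref{e_dom} therefore yield
\[
  2\ge-2Ba+M_{jj}a^2-\sum_{l\ne j}|M_{jl}|\,a^2\ge\delta a^2-2Ba .
\]
Hence $a\le(B+\sqrt{B^2+2\delta})/\delta\le R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_marg}]
Put $\Lambda=\Lt\setminus S$. For distinct $i,j\in S$, differentiation under the integral gives
\begin{align}
  \partial_i\bar H_S&=\psi_i'(x_i)+\sum_{l\in\Lt}M_{il}\,\E_{\mu_\Lambda}[x_l],\label{e_first}\\
  \partial_i\partial_j\bar H_S&=M_{ij}-\sum_{l,m\in\Lambda}M_{il}\cov_{\mu_\Lambda}(x_l,x_m)M_{mj}.\label{e_second}
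\end{align}

(a) Take $X$ and $Y$ as in Lemma~\ref{l_max}, with boundary values that agree except that $X_i=s$ and $Y_i=t$. Put $r=s-t$. By~\eqref{e_first},
\begin{align*}
  V'(s)-V'(t)&=\psi_i'(s)-\psi_i'(t)+M_{ii}r+\sum_{l\ne i}M_{il}\,\E[X_l-Y_l]\\
  &\ge-2B+M_{ii}r-(r+R)\sum_{l\ne i}|M_{il}|\;\ge\;\delta r-b .
\end{align*}

(b) Lemma~\ref{l_max} with $r=0$ gives $2\var_{\mu_\Lambda}(x_l)\le R^2$ for every $\Lambda$ and all boundary values. So the row sums of $\Gamma$, including the diagonal, are at most $G+R^2$. Let $P_{ij}=|M_{ij}|$ for $i\ne j$ and $P_{ii}=0$. By~\eqref{e_second} and~\eqref{e_sum}, we can take for $\kappa$ the off-diagonal part of $P+P\Gamma P$.
\end{proof}

\subsection{Proof of Lemma~\ref{l_quant}}

We suppress $\theta$ where it is fixed, and write $p=\partial_sF$ for the density. Integrating~\eqref{e_conv} shows that for all $s,h\in\R$
\begin{equation}\label{e_taylor}
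  V(s+h)-V(s)-V'(s)h\ge\frac\delta2h^2-b|h|\ge\frac\delta4h^2-\frac{b^2}\delta .
\end{equation}
Thus $e^{-V}$ has Gaussian tails, while $\partial_{\theta_j}V$ grows at most linearly in $s$, both locally uniformly in $\theta$. It follows that $F$ is $C^1$, and by the implicit function theorem so is $Q$. Fix $z$ and put $s=Q(z)$. By~\eqref{e_defQ}, $\partial_zQ=\varphi(z)/p(s)>0$.

We first bound this ratio. Let $\sigma=\sqrt{2/\delta}$. For $h=\sigma w$, inequality~\eqref{e_taylor} reads
\[
  \frac{p(s+\sigma w)}{p(s)}\le e^{b^2/\delta}\,e^{(z-\sigma V'(s))w}\,\frac{\varphi(z+w)}{\varphi(z)} .
\]
On one of the half-lines $\{w\ge0\}$ and $\{w\le0\}$, the middle factor on the right is at most $1$. By~\eqref{e_defQ}, the functions $\sigma p(s+\sigma w)$ and $\varphi(z+w)$ have the same positive integral over that half-line. Integrating there and cancelling this common value, we get
\begin{equation}\label{e_ratio}
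  \frac{\varphi(z)}{p(s)}\le\sigma e^{b^2/\delta}=L,
\end{equation}
which is the first bound in~\eqref{e_Q}.

By this bound, the function $g(w)=(\partial_{\theta_j}V)(\theta,Q(\theta,w))$ is $L\kappa_j$-Lipschitz. Let $\xi,\xi'$ be independent standard Gaussian variables. Since $Q(\xi)$ has density $p$, differentiating~\eqref{e_defQ} in $\theta_j$ gives
\begin{align*}
  p(s)\,\partial_{\theta_j}Q(\theta,z)=-\partial_{\theta_j}F(\theta,s)
  &=\cov\bigl(\mathbf 1_{\{\xi\le z\}},g(\xi)\bigr)\\
  &=\E\bigl[\mathbf 1_{\{\xi\le z<\xi'\}}\bigl(g(\xi)-g(\xi')\bigr)\bigr].
\end{align*}
The absolute value of the last expression is at most $L\kappa_j$ times
\[
  \E\bigl[\mathbf 1_{\{\xi\le z<\xi'\}}(\xi'-\xi)\bigr]=\Phi(z)\varphi(z)+(1-\Phi(z))\varphi(z)=\varphi(z).
\]
Dividing by $p(s)$ and using~\eqref{e_ratio} proves the second bound in~\eqref{e_Q}.\qed

\subsection{Proof of Lemma~\ref{l_order}}

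Partition the sites into $2D$ classes $I_1,\dots,I_{2D}$, possibly empty, so as to minimize $\sum_c\sum_{i,j\in I_c}A_{ij}$. For a site $k$, the $2D$ sums $\sum_{j\in I_c}A_{kj}$ add up to at most $D$. The sum over the class of $k$ is the smallest of them, since otherwise moving $k$ would improve the partition. Hence
\[
  \sum_{j\in I_c}A_{kj}\le\frac12\qquad\text{for all }k\in I_c .
\]
The operator norm of a symmetric matrix is at most its largest absolute row sum. So $A$ has norm at most $D$, and each block $(A_{ij})_{i,j\in I_c}$ has norm at most $\frac12$.

Number the sites of $I_1$ first, then those of $I_2$, and so on. Put $m_c=|u^{I_1\cup\dots\cup I_c}|$ and $m_0=0$. Taking the Euclidean norm of~\eqref{e_tri} over $k\in I_c$ gives
\[
  |u^{I_c}|\le|v|+\tfrac12|u^{I_c}|+Dm_{c-1}.
\]
Therefore $m_c\le m_{c-1}+|u^{I_c}|\le(1+2D)m_{c-1}+2|v|$. Summing the geometric series, we obtain $|u|=m_{2D}\le D^{-1}(1+2D)^{2D}|v|$, which suffices because $D\ge1$.\qed

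\appendix

\section{The Gaussian LSI and Lipschitz images}\label{s_gauss}

The only result from the literature on which the proof relies is the following.

\begin{theorem}[Gross \cite{Gro75}]
For every $N$, the standard Gaussian measure $\gamma$ on $\R^N$ satisfies~\eqref{e_LSI} with $\varrho=1$, for all integrable $f\ge0$ of class $C^1$.
\end{theorem}

Let $\mu$ be the image of $\gamma$ under a $K$-Lipschitz map $T$ of class $C^1$. Then $|\nabla(f\circ T)|\le K|\nabla f|\circ T$, and so
\begin{equation}\label{e_transfer}
\begin{aligned}
  \Ent_\mu(f)=\Ent_\gamma(f\circ T)
  &\le\frac12\int\frac{|\nabla(f\circ T)|^2}{f\circ T}\,d\gamma\\
  &\le\frac{K^2}2\int\frac{|\nabla f|^2}{f}\,d\mu .
\end{aligned}
\end{equation}
Thus $\mu$ satisfies the LSI with constant $K^{-2}$.

\begin{thebibliography}{DGW04}

\bibitem[BB19]{BB19}
R.~Bauerschmidt and T.~Bodineau, \emph{A very simple proof of the LSI for high temperature spin systems}, J. Funct. Anal. \textbf{276} (2019), 2582--2588.

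\bibitem[BBD24]{BBD24}
R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier, \emph{Stochastic dynamics and the Polchinski equation: an introduction}, Probab. Surv. \textbf{21} (2024), 200--290.

\bibitem[BH99]{BH99}
T.~Bodineau and B.~Helffer, \emph{The log-Sobolev inequality for unbounded spin systems}, J. Funct. Anal. \textbf{166} (1999), 168--178.

\bibitem[BP24]{BP24}
G.~Brigati and F.~Pedrotti, \emph{Heat flow, log-concavity, and Lipschitz transport maps}, arXiv:2404.15205.

\bibitem[Caf00]{Caf00}
L.~A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000), 547--563.

\bibitem[CE02]{CE02}
D.~Cordero-Erausquin, \emph{Some applications of mass transport to Gaussian-type inequalities}, Arch. Ration. Mech. Anal. \textbf{161} (2002), 257--269.

\bibitem[DGW04]{DGW04}
H.~Djellout, A.~Guillin, and L.~Wu, \emph{Transportation cost-information inequalities and applications to random dynamical systems and diffusions}, Ann. Probab. \textbf{32} (2004), 2702--2732.

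\bibitem[FMS24]{FMS24}
M.~Fathi, D.~Mikulincer, and Y.~Shenfeld, \emph{Transportation onto log-Lipschitz perturbations}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem[Gro75]{Gro75}
L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem[HM16]{HM16}
C.~Henderson and G.~Menz, \emph{Equivalence of a mixing condition and the LSI in spin systems with infinite range interaction}, Stochastic Process. Appl. \textbf{126} (2016); arXiv:1410.3924.

\bibitem[Kno57]{Kno57}
H.~Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. \textbf{4} (1957), 39--52.

\bibitem[Lov66]{Lov66}
L.~Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. \textbf{1} (1966), 237--238.

\bibitem[Mar96]{Mar96}
K.~Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. \textbf{24} (1996), 857--866.

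\bibitem[Men14a]{Men14a}
G.~Menz, \emph{The approach of Otto-Reznikoff revisited}, Electron. J. Probab. \textbf{19} (2014), no.~107, 1--27. Statements are numbered as in arXiv:1309.0862.

\bibitem[Men14b]{Men14b}
G.~Menz, \emph{A Brascamp-Lieb type covariance estimate}, arXiv:1402.5160.

\bibitem[MN14]{MN14}
G.~Menz and R.~Nittka, \emph{Decay of correlations in 1D lattice systems of continuous spins and long-range interaction}, J. Stat. Phys. \textbf{156} (2014); arXiv:1309.0857.

\bibitem[OR07]{OR07}
F.~Otto and M.~G. Reznikoff, \emph{A new criterion for the logarithmic Sobolev inequality and two applications}, J. Funct. Anal. \textbf{243} (2007), 121--157.

\bibitem[Ros52]{Ros52}
M.~Rosenblatt, \emph{Remarks on a multivariate transformation}, Ann. Math. Statist. \textbf{23} (1952), 470--472.

\bibitem[She22]{She22}
Y.~Shenfeld, \emph{Exact renormalization groups and transportation of measures}, arXiv:2205.01642.

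\bibitem[SZ92]{SZ92}
D.~W. Stroock and B.~Zegarlinski, \emph{The logarithmic Sobolev inequality for continuous spin systems on a lattice}, J. Funct. Anal. \textbf{104} (1992), 299--326.

\bibitem[Yos01]{Yos01}
N.~Yoshida, \emph{The equivalence of the log-Sobolev inequality and a mixing condition for unbounded spin systems on the lattice}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{37} (2001), 223--243.

\bibitem[Zeg96]{Zeg96}
B.~Zegarlinski, \emph{The strong decay to equilibrium for the stochastic dynamics of unbounded spin systems on a lattice}, Comm. Math. Phys. \textbf{175} (1996), 401--432.

\end{thebibliography}

\end{document}
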